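\documentclass[reqno,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lec}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{A short proof of conditional regularity for the axisymmetric
Navier--Stokes equations in a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study axisymmetric Navier--Stokes flows in a finite cylinder, with
$v_r=v_\varphi=\omega_\varphi=0$ on the side wall and
$v_z=\omega_\varphi=\p_zv_\varphi=0$ on the two ends. O\.za\'nski and
Zaj\k{a}czkowski proved that the energy norm of
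$(\omega_r/r,\omega_\varphi/r)$ is bounded, uniformly in time, if
$\|v_\varphi\|_{L^\infty_tL^d_x}\geq c_0\|v_\varphi\|_{L^\infty_tL^\infty_x}$
for some $d\in(6,\infty)$ and $c_0>0$. We give a short proof, which covers
every $d\in[2,\infty)$ and yields an explicit bound. The hypothesis bounds
$v_\varphi$ pointwise by the kinetic energy, and a single energy estimate,
closed by the uncertainty inequality, does the rest. No stream function,
maximum principle or Gronwall argument is needed. We also recover their three
order-reduction estimates, two of them in a stronger form.
\end{abstract}

\noindent{\bf keywords:} Navier--Stokes equations, axial symmetry,
conditional regularity, uncertainty inequality

\section{Introduction}

The subject of this note is the system
\begin{equation}\label{nse}
\p_tv-\nu\Delta v+(v\cdot\nabla)v+\nabla p=f,\qquad \dv v=0
\qquad\text{in }\Omega^T\coloneqq\Omega\times(0,T),
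\end{equation}
for an axisymmetric velocity $v$, pressure $p$ and force $f$. Here $\nu>0$,
$T\in(0,\infty]$, and, in cylindrical coordinates $(r,\varphi,z)$,
\[
\Omega=\{r<R,\ |z|<a\}\subset\R^3.
\]
The boundary $S$ consists of the side wall $S_1$, where $r=R$, and the ends
$S_2$, where $|z|=a$. We write
$v=v_r\bar e_r+v_\varphi\bar e_\varphi+v_z\bar e_z$, $\omega\coloneqq\curl v$
and $F\coloneqq\curl f$, and a subscript after a comma is a partial derivative.
The boundary conditions are
\begin{equation}\label{bc}
v_r=v_\varphi=\omega_\varphi=0\ \text{ on }S_1,\qquad
v_z=\omega_\varphi=v_{\varphi,z}=0\ \text{ on }S_2.
\end{equation}
A solution is called smooth if it is smooth on $\overline\Omega\times[0,T)$.

Let $|\cdot|_{p,\Omega}$, $|\cdot|_{p,\Omega^t}$ and $|\cdot|_{p,q,\Omega^t}$ be
the norms of $L^p(\Omega)$, $L^p(\Omega^t)$ and $L^q(0,t;L^p(\Omega))$, and let
$\|w\|_{V(\Omega^t)}\coloneqq|w|_{2,\infty,\Omega^t}+|\nabla w|_{2,\Omega^t}$.
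The quantity to be controlled is
\[
X(t)\coloneqq\|\Phi\|_{V(\Omega^t)}+\|\Gamma\|_{V(\Omega^t)},
\qquad\text{where}\quad
U=(\Phi,\Gamma)\coloneqq\left(\frac{\omega_r}{r},\frac{\omega_\varphi}{r}\right).
\]
With $\bar F\coloneqq(F_r/r,F_\varphi/r)$, we measure the data by
\[
D_1\coloneqq|v(0)|_{2,\Omega}+|f|_{2,\Omega^T},\qquad
D_3\coloneqq|U(0)|_{2,\Omega}+|\bar F|_{6/5,2,\Omega^T}.
\]
Up to a constant factor, these do not exceed the constants with the same names
in \cite{OZ}. The symbol $\lec$ hides a constant that depends only on $\nu$,
$R$ and $a$; in particular it is independent of time.

O\.za\'nski and Zaj\k{a}czkowski \cite[Theorem~1.2]{OZ} bounded $X(t)$ in terms
of the data under the hypothesis
\begin{equation}\label{ratio}
|v_\varphi|_{d,\infty,\Omega^t}\geq c_0\,|v_\varphi|_{\infty,\Omega^t}
\end{equation}
with $d\in(6,\infty)$. Their argument combines weighted and third-order
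estimates for the stream function, the maximum principle and gradient
estimates for the swirl $rv_\varphi$, and three order-reduction estimates.
With the same tools, Grygierzec and Zaj\k{a}czkowski obtained a bound assuming
instead that $v_\varphi\in L^\infty_tL^d_x$ for some $d>3$ \cite{GZ1}, and
studied the regime in which the ratio of the two norms is small \cite{GZ2}.

In $\R^3$ it has long been known that a bounded $v_\varphi$ rules out
singularities, see \cite{NP}. The argument closest to ours is that of Chen,
Fang and Zhang \cite{CFZ}, who introduced the energy method for the pair
$(\Phi,\Gamma)$; see \cite{LZ,W,P} for further developments. It uses Riesz
transforms, a Sobolev--Hardy inequality and Gronwall's lemma, and the resulting
bound grows exponentially in time. Our first result is a bound without such
growth.

\begin{theorem}[Control of $X$ by $v_\varphi$]\label{T1}
Every smooth solution of \eqref{nse}--\eqref{bc} satisfies
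\[
X(t)\lec D_3+D_1|v_\varphi|_{\infty,\Omega^t}^2\qquad\text{for }t\in(0,T).
\]
\end{theorem}

The theorem of \cite{OZ} is an immediate consequence, with a wider range of $d$
and an explicit constant.

\begin{theorem}[Conditional regularity]\label{T2}
Let $v$ be a smooth solution of \eqref{nse}--\eqref{bc}, and let
$d\in[2,\infty)$, $c_0>0$. For every $t\in(0,T)$ at which \eqref{ratio} holds,
\[
X(t)\lec D_3+c_0^{-d}D_1^3.
\]
\end{theorem}

Two observations make the proof short. The first is that \eqref{ratio} and the
energy inequality already bound $v_\varphi$ in $L^\infty$. The second is the
classical uncertainty inequality in the horizontal variables, which for $U$
gives
\begin{equation}\label{key}
|U|_{2,\Omega}^2\leq|rU|_{2,\Omega}|\nabla U|_{2,\Omega}
\leq|\omega|_{2,\Omega}|\nabla U|_{2,\Omega}.
\end{equation}
Since $|\omega|_{2,\Omega}^2$ is integrable in time, \eqref{key} takes the place
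of Gronwall's lemma, and also of the main order-reduction estimate of
\cite{OZ}. To our knowledge neither observation has been applied to this
problem before, although the bound $r|U|\leq|\omega|$ is used away from the
axis in \cite{LZ,W,P}. The equations for $U$ and the integration by parts
\eqref{stretch} are taken from \cite{CFZ}. Lemma~\ref{Lq} is also known, see
\cite{HLL,CFZ,W} for $\R^3$ and \cite[Section~3]{OZ} for the cylinder. We prove
all of these facts below.

\subsection{Proof of Theorem~\ref{T2}}

Set $M\coloneqq|v_\varphi|_{\infty,\Omega^t}$, which is finite because $t<T$.
By \eqref{ratio} and the energy inequality \eqref{energy},
\[
c_0^dM^d\leq|v_\varphi|_{d,\infty,\Omega^t}^d
\leq M^{d-2}|v|_{2,\infty,\Omega^t}^2.
\]
Hence
\begin{equation}\label{Mbd}
M^2\leq c_0^{-d}|v|_{2,\infty,\Omega^t}^2\lec c_0^{-d}D_1^2,
\end{equation}
and Theorem~\ref{T1} gives the claim.\qed

\begin{remark}[The meaning of \eqref{ratio}]
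Suppose that $D_1<\infty$ and $v_\varphi(0)\not\equiv0$. Then \eqref{ratio}
holds on $(0,T)$ for some $c_0>0$ if and only if
$v_\varphi\in L^\infty(\Omega^T)$. One direction is \eqref{Mbd}. For the other,
take $c_0=|v_\varphi(0)|_{d,\Omega}/|v_\varphi|_{\infty,\Omega^T}$.
\end{remark}

\begin{remark}[From $X$ to regularity]
The field $b\coloneqq v_r\bar e_r+v_z\bar e_z$ is divergence free, and both
$\curl b=\omega_\varphi\bar e_\varphi$ and $b\cdot\p_nb$ vanish on $S$, see
\eqref{bc1}. So
$|\nabla b|_{2,\Omega}=|\omega_\varphi|_{2,\Omega}\leq R|\Gamma|_{2,\Omega}$.
Under \eqref{ratio}, Theorem~\ref{T2} and \eqref{Mbd} therefore bound $v$ in
the subcritical Serrin class $L^\infty_tL^6_x$. Higher Sobolev norms are the
subject of a separate result, \cite[Theorem~1.3]{OZ}, which rests on the linear
Stokes theory and which we neither use nor reprove.
\end{remark}

Although they are no longer needed for Theorem~\ref{T2}, the order-reduction
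estimates of \cite{OZ} also have short proofs. To state them, let
\[
D_2\coloneqq|rv_\varphi(0)|_{\infty,\Omega}+|rf_\varphi|_{\infty,1,\Omega^T},
\qquad
D_0^2\coloneqq|v_\varphi(0)|_{\infty,\Omega}^2+D_2|f_\varphi/r|_{\infty,\Omega^T}.
\]

\begin{theorem}[Order-reduction estimates]\label{T3}
For every smooth solution of \eqref{nse}--\eqref{bc} and every $t\in(0,T)$,
\begin{align}
|U|_{2,\Omega^t}&\lec D_1^{1/2}X(t)^{1/2},\label{or1}\\
|v_\varphi|_{\infty,\Omega^t}&\lec D_2D_1^{1/4}X(t)^{3/4}+D_0.\label{or2}
\end{align}
If \eqref{ratio} holds with $d\in[2,\infty)$, then also
\begin{equation}\label{or3}
|v_\varphi|_{d,\infty,\Omega^t}\lec c_0^{1-d/2}D_1.
\end{equation}
\end{theorem}

These imply the three estimates of \cite[Theorem~1.1]{OZ}; for the last one,
note that $c_0\leq|\Omega|^{1/d}$ unless $v_\varphi\equiv0$ on $\Omega^t$. The
factor $1+|v_\varphi|^\delta_{\infty,\Omega^t}$ of \cite{OZ} has disappeared
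from \eqref{or1}, and the right-hand side of \eqref{or3} does not involve $X$.

Section~\ref{s2} contains the equations and three elementary lemmas.
In Section~\ref{s3} we prove Theorem~\ref{T1}, which completes the proof of
Theorem~\ref{T2}. Section~\ref{s4} is needed only for Theorem~\ref{T3}.

\section{Preliminaries}\label{s2}

\subsection{Notation and equations}

We abbreviate $|\cdot|_p\coloneqq|\cdot|_{p,\Omega}$. Integrals over $\Omega$
are taken with respect to $\dd x=2\pi r\,\dd r\,\dd z$, and $\iint$ is an
integral over $(0,R)\times(-a,a)$. We set
\[
u\coloneqq rv_\varphi,\qquad q\coloneqq\frac{v_r}{r},\qquad
L\coloneqq\Delta+\frac2r\p_r=\p_r^2+\frac3r\p_r+\p_z^2.
\]
The functions $q$, $\Phi$, $\Gamma$ are smooth on $\overline\Omega$, because
for any axisymmetric vector field $w$
\[
\left(\frac{w_r}{r},\frac{w_\varphi}{r}\right)(x)
=\int_0^1\big(\p_1w_1+\p_2w_2,\ \p_1w_2-\p_2w_1\big)(sx_1,sx_2,x_3)\,s\,\dd s.
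\]
(By the same formula, division by $r$ costs one derivative in $H^k$. Thus
$v\in W^{4,2}_2(\Omega^t)$ gives $q,U\in L^2_tH^2_x$ and $U_{,t}\in L^2(\Omega^t)$,
which is all the smoothness that Theorems~\ref{T1} and~\ref{T2} require.)

The vorticity has components
\[
r\omega_r=-u_{,z},\qquad \omega_\varphi=v_{r,z}-v_{z,r},\qquad r\omega_z=u_{,r}.
\]
Tangential differentiation of \eqref{bc} gives $v_{r,z}=v_{\varphi,z}=0$ on
$S_1$ and $v_{z,r}=0$ on $S_2$. Since $\omega_\varphi|_S=0$, we conclude that
\begin{equation}\label{bc1}
v_{r,z}=v_{z,r}=v_{\varphi,z}=0,\quad U=0,\quad q_{,z}=0\quad\text{on }S,
\qquad q=0\quad\text{on }S_1.
\end{equation}
The first two components of the curl of \eqref{nse} are
\begin{align*}
\omega_{r,t}+v\cdot\nabla\omega_r-\nu(\Delta-r^{-2})\omega_r
&=\omega\cdot\nabla v_r+F_r,\\
\omega_{\varphi,t}+v\cdot\nabla\omega_\varphi-\nu(\Delta-r^{-2})\omega_\varphi
&=q\,\omega_\varphi-2v_\varphi\Phi+F_\varphi.
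\end{align*}
Dividing by $r$ and using $(\Delta-r^{-2})(rg)=rLg$, we obtain the system of
\cite{CFZ},
\begin{equation}\label{Ueq}
U_{,t}+v\cdot\nabla U-\nu LU
=\Big(\omega\cdot\nabla q,\ -2\frac{v_\varphi}{r}\Phi\Big)+\bar F.
\end{equation}

\subsection{Inequalities}

\begin{lemma}[Hardy, uncertainty and coercivity inequalities]\label{Lineq}
Let $g=g(r,z)$ be smooth on $\overline\Omega$, with values in $\R$ or $\R^2$,
and let $g=0$ on $S_1$. Then
\begin{equation}\label{hardy}
\int_\Omega\frac{|g|^2}{r}\leq2|g|_2|\nabla g|_2,\qquad
|g|_2^2\leq|rg|_2|\nabla g|_2.
\end{equation}
If moreover $g\cdot g_{,z}=0$ on $S_2$, then
\begin{equation}\label{coer}
-\int_\Omega g\cdot Lg\geq|\nabla g|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
For $k=0,1$, integration by parts in $r$ gives
\[
\int_\Omega r^{k-1}|g|^2=2\pi\iint r^k|g|^2\,\dd r\,\dd z
=-\frac{2}{k+1}\int_\Omega r^kg\cdot g_{,r},
\]
and \eqref{hardy} follows from the Cauchy--Schwarz inequality. For
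\eqref{coer}, we have $-\int_\Omega g\cdot\Delta g=|\nabla g|_2^2$ and
$-\int_\Omega\frac2r\,g\cdot g_{,r}=2\pi\int_{-a}^a|g(0,z)|^2\,\dd z\geq0$.
\end{proof}

Since $r|U|\leq|\omega|$, the second inequality in \eqref{hardy} proves
\eqref{key}.

\subsection{Basic estimates}

\begin{lemma}[Energy inequality]
For $t\in(0,T)$,
\begin{equation}\label{energy}
|v|_{2,\infty,\Omega^t}+|\omega|_{2,\Omega^t}\lec D_1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bc} and \eqref{bc1}, $v\cdot n=v\cdot\p_nv=0$ on $S$. Testing
\eqref{nse} with $v$ therefore gives
\[
\frac12\frac{\dd}{\dd t}|v|_2^2+\nu|\nabla v|_2^2\leq|f|_2|v|_2.
\]
Each Cartesian component of $v$ vanishes on $S_1$ or on $S_2$, so
$|v|_2\lec|\nabla v|_2$ by Poincar\'e's inequality. We apply Young's inequality,
integrate in time and use $|\omega|\leq\sqrt2\,|\nabla v|$.
\end{proof}

\begin{lemma}[Gradient estimate for $v_r/r$]\label{Lq}
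We have $Lq=\Gamma_{,z}$ and $|\nabla q|_2\leq|\Gamma|_2$.
\end{lemma}

\begin{proof}
Incompressibility means that $-v_{z,z}=v_{r,r}+v_r/r$. Hence
\[
r\Gamma_{,z}=v_{r,zz}-v_{z,zr}=(\Delta-r^{-2})v_r=rLq.
\]
By \eqref{bc1} we may apply \eqref{coer} to $q$, and then integrate by parts in
$z$:
\[
|\nabla q|_2^2\leq-\int_\Omega q\,\Gamma_{,z}=\int_\Omega q_{,z}\Gamma
\leq|\nabla q|_2|\Gamma|_2.\qedhere
\]
\end{proof}

\section{The energy estimate for $\Phi$ and $\Gamma$}\label{s3}

\begin{proof}[Proof of Theorem~\ref{T1}]
Fix $t\in(0,T)$, let $M\coloneqq|v_\varphi|_{\infty,\Omega^t}$, and consider
times in $(0,t)$. We test \eqref{Ueq} with $U$. The transport term drops out,
and \eqref{coer} gives
\begin{equation}\label{Uen}
\frac12\frac{\dd}{\dd t}|U|_2^2+\nu|\nabla U|_2^2
\leq\int_\Omega\Phi\,\omega\cdot\nabla q
-2\int_\Omega\frac{v_\varphi}{r}\Phi\Gamma+\int_\Omega\bar F\cdot U.
\end{equation}
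In the first integral we move the derivatives off $u$. There are no boundary
terms, as $\Phi=0$ on $S$ and $u=0$ on the axis, so
\begin{equation}\label{stretch}
\int_\Omega\Phi\,\omega\cdot\nabla q
=2\pi\iint\Phi\,(u_{,r}q_{,z}-u_{,z}q_{,r})\,\dd r\,\dd z
=\int_\Omega v_\varphi(q_{,r}\Phi_{,z}-q_{,z}\Phi_{,r}).
\end{equation}
By Lemma~\ref{Lq}, this is at most $M|U|_2|\nabla U|_2$. By \eqref{hardy}, the
second term on the right of \eqref{Uen} is at most
$M\int_\Omega|U|^2/r\leq2M|U|_2|\nabla U|_2$. Using \eqref{key} and the Sobolev
inequality $|U|_6\leq c|\nabla U|_2$, we thus bound the right-hand side of
\eqref{Uen} by
\[
3M|\omega|_2^{1/2}|\nabla U|_2^{3/2}+c|\bar F|_{6/5}|\nabla U|_2.
\]
Young's inequality now gives
\[
\frac{\dd}{\dd t}|U|_2^2+\nu|\nabla U|_2^2\lec M^4|\omega|_2^2+|\bar F|_{6/5}^2.
\]
We integrate in time and use \eqref{energy} to get
$X(t)^2\lec D_3^2+M^4D_1^2$.
\end{proof}

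\section{Order-reduction estimates}\label{s4}

This section proves Theorem~\ref{T3}. Estimate \eqref{or1} follows by
integrating \eqref{key} in time and using the Cauchy--Schwarz inequality and
\eqref{energy}. Estimate \eqref{or3} follows from \eqref{Mbd} and
\eqref{energy}, since
$|v_\varphi|_{d,\infty,\Omega^t}\leq M^{1-2/d}|v|_{2,\infty,\Omega^t}^{2/d}$.

For \eqref{or2} we need a pointwise bound on $q$. In $\R^3$ it follows from
Agmon's inequality and the elliptic estimates of \cite{CFZ}. We obtain it from
traces on the cylinders $\{r=\rho\}$; a trace bound of this kind is proved in
\cite{P} by the Fourier transform.

\begin{lemma}[Pointwise estimate for $v_r/r$]\label{Linf}
We have $|q|_\infty^2\leq|\Gamma|_2|\Gamma_{,z}|_2$.
\end{lemma}

\begin{proof}
Let $(g,h)$ be $(q,\Gamma)$ or $(q_{,z},\Gamma_{,z})$. In both cases
$Lg=h_{,z}$, $g=0$ on $S_1$, and $gg_{,z}=gh=0$ on $S_2$. Fix $\rho\in(0,R)$ and
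put $w(r)\coloneqq\min\{r^3/\rho^2,r\}$, so that $w'-3w/r$ equals $0$ for
$r<\rho$ and $-2$ for $r>\rho$. Multiplying $Lg=h_{,z}$ by $-gw$ and integrating
by parts, we find
\[
\iint|\nabla g|^2w\,\dd r\,\dd z+\int_{-a}^ag(\rho,z)^2\,\dd z
=\iint g_{,z}h\,w\,\dd r\,\dd z
\leq\iint\Big(g_{,z}^2+\frac{h^2}{4}\Big)w\,\dd r\,\dd z.
\]
As $w\leq r$, this shows that $\int_{-a}^ag(\rho,z)^2\,\dd z\leq|h|_2^2/(8\pi)$.
The flux of $v$ through $\{r=\rho\}$ is zero, so $q(\rho,\cdot)$ vanishes
somewhere. Therefore, for every $z$,
\[
q(\rho,z)^2\leq2\int_{-a}^a|q\,q_{,z}|(\rho,z')\,\dd z'
\leq\frac{1}{4\pi}|\Gamma|_2|\Gamma_{,z}|_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{or2}]
We give a pointwise version of the $L^s$ argument in \cite[Section~6]{OZ}. The
angular component of \eqref{nse} can be written in either of the forms
\begin{align*}
u_{,t}+v\cdot\nabla u-\nu\Delta u+\frac{2\nu}{r}u_{,r}&=rf_\varphi,\\
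v_{\varphi,t}+v\cdot\nabla v_\varphi-\nu\Delta v_\varphi
&=-qv_\varphi-\nu\frac{v_\varphi}{r^2}+f_\varphi.
\end{align*}
Let $g\in\{u,v_\varphi\}$. Then $g=0$ for $r\in\{0,R\}$, and $g_{,z}=0$ on $S_2$.
Hence, at a point of $\overline\Omega$ where $|g|$ attains a positive maximum, we
have $0<r<R$, $\nabla g=0$ and $g\Delta g\leq0$. Moreover, $|g(t)|_\infty$ is
locally Lipschitz in $t$, and for a.e.\ $t$ the derivative of
$\frac12|g(t)|_\infty^2$ equals $gg_{,t}$ at any maximum point.

For $g=u$ this gives $\frac{\dd}{\dd t}|u|_\infty\leq|rf_\varphi|_\infty$, and so
the classical bound $|u|\leq D_2$. For $g=v_\varphi$ and
$m(t)\coloneqq|v_\varphi(t)|_\infty$ it gives, at a maximum point,
\[
\frac12(m^2)'\leq-qu\,\frac{v_\varphi}{r}-\nu\frac{v_\varphi^2}{r^2}
+\frac{f_\varphi}{r}u
\leq\frac{D_2^2}{2\nu}|q|_\infty^2-\frac{\nu}{2R^2}m^2
+D_2|f_\varphi/r|_{\infty,\Omega^T},
\]
and the resulting inequality for $m$ is trivial when $m=0$. We integrate it
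with the factor $e^{\nu t/R^2}$, and use Lemma~\ref{Linf} and \eqref{or1}:
\[
m(t)^2\lec D_0^2+D_2^2|\Gamma|_{2,\Omega^t}|\Gamma_{,z}|_{2,\Omega^t}
\lec D_0^2+D_2^2D_1^{1/2}X(t)^{3/2}.
\]
Since $X$ is nondecreasing, \eqref{or2} follows.
\end{proof}

\end{document}
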